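# The annular overdetermined problem for Δu = u − uᵖ: nonradial solutions of every symmetry order and in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xu and Zhang constructed planar solutions of $\Delta u=u-u^p$ with a fixed inner circle and a noncircular outer free boundary. Their solutions are small perturbations of thin annuli and have large symmetry order $K$. We construct solutions of every order $K\ge1$, for a whole half-line of Bernoulli constants. These include orders at which bifurcation from radial solutions is impossible. In every dimension and for every subcritical exponent, we also construct a nonradial annular solution for every inner radius and every Bernoulli constant.

## 1. Introduction

Let $N\ge2$, $p>1$, $\lambda>0$, $Q>0$ and $B=B_\lambda(0)\subset\mathbb R^N$. We study

$$
\begin{cases}
\Delta u=u-u^p,\quad u>0&\text{in }D=\Omega\setminus\overline B,\\
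u=1&\text{on }\partial B,\\
u=0,\quad|\nabla u|^2=Q&\text{on }\partial\Omega .
\end{cases}\tag{1}
$$

A *solution* consists of a bounded connected $C^2$ open set $\Omega\supset\overline B$ and a function $u\in C^2(\overline D)$. It is *annular* if $\partial\Omega$ is a single topological sphere. It is *nontrivial* if $\partial\Omega$ contains no open piece of a round sphere, whatever its centre. We write $r=|x|$, and $\theta$ for the polar angle measured from $e_1$.

### Previous results

Put $\beta=2(p+1)/(p-1)$. Let $V$ be the positive solution of $-V''=V^p$ with $V(0)=V(1)=0$. Let $-\kappa_p^2<0$ be the lowest eigenvalue of $-h''-pV^{p-1}h$ with $h(0)=h'(1)=0$. To my knowledge, the best existence result for (1) is the following.

**Theorem (Wang–Xu–Zhang [WXZ, Theorem 1.2 and Section 3]).** *Let $N=2$. For each $K\ge K_0(\lambda,p)$, a local curve of solutions with $K$-fold dihedral symmetry bifurcates from a radial solution on an annulus of width $\lambda\kappa_p/K+o(1/K)$. The Bernoulli constant of that radial solution satisfies*
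$$Q_K^{\rm bif}\sim V'(0)^2\big(K/(\lambda\kappa_p)\big)^{\beta}\qquad(K\to\infty).$$

Neither $K_0$ nor the length of the curves is quantified. The method needs a radial solution $U$ on $[\lambda,R]$ that is *degenerate in mode $K$*, meaning that

$$
-h''-\frac{h'}r+\Big(\frac{K^2}{r^2}+1-pU^{p-1}\Big)h=0,\qquad h(\lambda)=0,\quad h'(R)+\frac{h(R)}R=0\tag{2}
$$

has a nonzero solution. By [WXZ, Proposition 1.3], this never happens for $K=1$. Nonradial solutions of related annular and exterior problems were also obtained by local bifurcation in [KS, ABM, EFRS, GWYZ, RRS].

### New results

**Theorem A.** *Let $N\ge2$ and $p>1$, with $p<\frac{N+2}{N-2}$ if $N\ge3$. For every $\lambda>0$ and every $Q>0$, problem (1) has a nontrivial annular solution. It is axially symmetric, and $u_\theta<0$ in $D\cap\{0<\theta<\pi\}$.*

**Theorem B.** *Let $N=2$, $p>1$ and $\lambda>0$. There are numbers $Q_K\in[0,\infty)$, $K\ge1$, and a constant $C_p$ depending only on $p$, with the following properties.*

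1. *For every $K\ge1$ and every $Q>Q_K$, problem (1) has a nontrivial solution with $u_\theta<0$ in $D\cap\{0<\theta<\pi/K\}$. The symmetry group of $\Omega$ in $O(2)$ is exactly the dihedral group of order $2K$.*
2. *We have $Q_1=0$ and $Q_K\le\big(C_p(K/\lambda)^\beta-1\big)_+$. Moreover, $Q_K/Q_K^{\rm bif}\to1$ as $K\to\infty$.*
3. *The solution is annular if $K=1$ or if $Q\ge C_p\max\{1,(K/\lambda)^\beta\}$.*
4. *No radial solution with $Q>Q_K$ is degenerate in mode $K$.*

Thus nontrivial annular solutions exist for **every** $K\ge1$, $\lambda>0$ and $p>1$. For large $K$, the half-line of admissible $Q$ starts asymptotically at the bifurcation value of [WXZ]. There are two further consequences, with a constant $c_p>0$.

* For $K\le c_p\lambda$, solutions of order $K$ exist for all $Q>0$, although no radial solution is degenerate in mode $K$. So the restriction $K\ge K_0$ cannot be removed by bifurcation from radial solutions.
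* For each fixed $\lambda$ and $Q$, there are at least $\max\{1,\lfloor c_p\lambda(1+Q)^{1/\beta}\rfloor\}$ nontrivial solutions that are pairwise inequivalent under $O(2)$.

I do not claim that these solutions form continuous curves, or that $\partial\Omega$ is a radial graph. Outside the range in part 3, additional holes in $\Omega$ are not excluded.

**Method.** We split $u$ at the level $1$ and minimize an Alt–Caffarelli energy under a Nehari-type condition on $(u-1)_+$. This idea is due to Jerison and Perera [JP], who used it for a different free boundary problem. It suits (1) because $1$ is both the inner boundary value and a zero of the nonlinearity. A nodal domain argument in the spirit of Cabré and Chanillo [CC] then determines the topology for $K=1$ and excludes free boundary singularities in all dimensions.

## 2. Quoted results

We use standard elliptic theory [GT], interior analyticity, unique continuation for $\Delta+c$ with $c$ bounded, and the following results.

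**(T1) Symmetrization [Ba].** Schwarz symmetrization and spherical cap symmetrization preserve distribution functions, commute with nondecreasing maps, and do not increase the Dirichlet integral. In the plane, conjugation by $z\mapsto z^K$ gives a cap symmetrization of $2\pi/K$-periodic functions. Its output is even in $\theta$ and nonincreasing on $[0,\pi/K]$.

**(T2) Serrin's theorem [S].** Let $f\in C^1$. If a bounded $C^2$ domain carries a positive solution of $\Delta u+f(u)=0$ that is $C^2$ up to the boundary, with zero Dirichlet data and constant Neumann data, then the domain is a ball.

**(T3) Almost minimizers** ([DET]; [DS, Theorem 1.1, Proposition 3.6, Theorem 4.4]). Let $\mathcal J(z)=\int_{B_r(x)}(|\nabla z|^2+1_{\{z>0\}})$. Suppose $z\ge0$ satisfies $\mathcal J(z)\le(1+Cr)\mathcal J(\tilde z)$ for all small balls and all $\tilde z$ with the same trace. Then:

* The function $z$ is locally Lipschitz.
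* At $x_0\in\partial\{z>0\}$, each sequence $z(x_0+r_k\,\cdot)/r_k$ with $r_k\to0$ subconverges locally uniformly to a nonzero one-homogeneous minimizer of $\mathcal J$, called a *blow-up*.
* If some blow-up is $(y\cdot e)_+$ with $|e|=1$, then near $x_0$ the set $\{z>0\}$ is one side of a $C^{1,\alpha}$ hypersurface. We then call $x_0$ *regular*.

By [AC], minimizers are harmonic where positive, and the only nonzero minimizers of the form

$$c_+(y\cdot e)_++c_-(y\cdot e)_-,\qquad c_\pm\ge0,\tag{3}$$

are $(\pm y\cdot e)_+$.

**(T4) Flatness [D, Theorem 1.1 and Lemma 4.1].** There is $\bar\varepsilon>0$ with the following property. Let $z\ge0$ in $B_1$ satisfy, classically, $|\Delta z|\le\bar\varepsilon$ in $\{z>0\}$ and $|\nabla z|=1$ on the free boundary. If $(y\cdot e-\bar\varepsilon)_+\le z\le(y\cdot e+\bar\varepsilon)_+$, then the free boundary in $B_{1/8}$ is a graph in the direction $e$.

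## 3. A minimization problem

From now on $p$ is as in Theorem A, and $K=1$ if $N\ge3$. Put
$$f(s)=s_+^p-s,\qquad F(s)=\int_0^sf,\qquad g(s)=f(1+s),\qquad G(s)=\int_0^sg .$$
On $[0,1]$, the function $-F$ is nonnegative, increasing and $1$-Lipschitz. On $[0,\infty)$, the function $g$ is strictly convex, with $g(0)=0$ and $g'(0)>0$. Also $G(s)\asymp s^2+s^{p+1}$.

For $0\le u\in H^1(\mathbb R^N)$ with $|\{u>0\}|<\infty$, we always write
$$w=\min(u,1),\qquad v=(u-1)_+,$$
and likewise for $u_n$, $u_t$ and so on. Define
$$A(w)=\int\Big(\tfrac12|\nabla w|^2-F(w)+\tfrac Q2 1_{\{w>0\}}\Big),\qquad I(v)=\int\Big(\tfrac12|\nabla v|^2-G(v)\Big),$$
$$P(v)=\int\big(|\nabla v|^2-g(v)v\big),\qquad E(u)=\int\Big(\tfrac12|\nabla u|^2-F(u)\Big).$$
The energy of (1) is
$$J(u)=E(u)+\tfrac Q2|\{u>0\}|=A(w)+I(v).$$
For $w,z$ with values in $[0,1]$,

$$A(\max(w,z))+A(\min(w,z))=A(w)+A(z).\tag{4}$$

Let $v\neq0$. Then $\frac d{dt}I(tv)=P(tv)/t$, and $P(tv)/t^2$ decreases strictly to $-\infty$. Hence $t\mapsto I(tv)$ has a unique maximum point $t(v)\in[0,\infty)$. We have $P(tv)>0$ for $0<t<t(v)$ and $P(tv)<0$ for $t>t(v)$. Put $S(v)=I(t(v)v)\ge0$. Integrating between $1$ and $t(v)$ gives

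$$0\le S(v)-I(v)\le\tfrac12|t(v)^2-1|\,|P(v)|.\tag{5}$$

If $v',v''\ne0$ and $v'v''=0$, evaluation at $\min\{t(v'),t(v'')\}$ gives

$$S(v'+v'')\ge\min\{S(v'),S(v'')\}.\tag{6}$$

Let $\mathcal X$ be the set of all $u$ as above with $v\ne0$. Let $\mathcal X_K\subset\mathcal X$ consist of the functions that equal $1$ on $B$ and are invariant under rotation by $2\pi/K$. Set
$$\Phi(u)=A(w)+S(v),\qquad m_K=\inf_{\mathcal X_K}\Phi,\qquad m_\infty=\inf_{\mathcal X}\Phi .$$
Multiplying $v$ by a positive constant does not change $\Phi$. Finally, let
$$a_L=\min\{A(z):0\le z\le1,\ z=1\text{ on }B_L\}.$$
By (T1) and the direct method, $a_L$ is attained at a radially nonincreasing $z_L$. Its support is compact, because it has finite measure.

**Lemma 1.** *We have $m_K<a_\lambda+Km_\infty$, and $m_K$ is attained.*

*Proof. Step 1: tight sequences.* Suppose $\Phi(u_n)$ is bounded, and normalize $\|v_n\|_{p+1}=1$. Since $|\{u_n>0\}|$ is bounded and $I(v_n)\le S(v_n)$, the sequence $u_n$ is bounded in $H^1$.

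Suppose also that $1_{\{u_n>0\}}$ is tight in $L^1$. As $p$ is subcritical, a subsequence converges weakly in $H^1$ and strongly in $L^2\cap L^{p+1}$ to some $u\in\mathcal X$. The functionals $A$ and $I(t\,\cdot)$ are lower semicontinuous under this convergence, so $\Phi(u)\le\liminf\Phi(u_n)$.

By (T1), it follows that $m_\infty$ is attained at a radially nonincreasing $u_\infty$. Write $\{v_\infty>0\}=B_\rho$.

*Step 2: the strict inequality.* Let $x_1,\dots,x_K$ be the rotations of $se_1$ by multiples of $2\pi/K$. Choose the least $s>0$ for which $B$ and the open balls $B_\rho(x_j)$ are pairwise disjoint. Put
$$w=\max\{z_\lambda,w_\infty(\cdot-x_1),\dots,w_\infty(\cdot-x_K)\},\qquad v=\sum_jv_\infty(\cdot-x_j).$$
Then $w+v\in\mathcal X_K$ and $S(v)=KS(v_\infty)$. Two of the balls are tangent. Near the point of tangency, the two corresponding functions in the maximum are continuous and positive. So (4) gives $A(w)<a_\lambda+KA(w_\infty)$.

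*Step 3: compactness,* following [L]. Take a minimizing sequence in $\mathcal X_K$ with $\|v_n\|_{p+1}=1$. The densities $e_n=|\nabla u_n|^2+u_n^2+1_{\{u_n>0\}}$ are bounded in $L^1$. A diagonal argument gives a subsequence and radii $L_n\to\infty$ such that $e_n1_{B_{L_n+1}}$ is tight.

Let $\Sigma_n$ be the sphere $\partial B_{L_n}$ together with, if $K\ge2$, $K$ equally spaced radial rays going outward from it. By tightness and the pigeonhole principle, the rays can be chosen so that the integral of $e_n$ over the $1$-neighbourhood of $\Sigma_n$ tends to zero.

Multiply $u_n$ by $\min\{1,\operatorname{dist}(\cdot,\Sigma_n)\}$. This changes $w_n$ and $v_n$ by $o(1)$ in $H^1$ and does not enlarge $\{u_n>0\}$. The numbers $t(v_n)$ stay bounded, since $G(s)\ge cs^{p+1}$. So the new sequence is still minimizing.

Write it as $u_n'+u_n''$, the parts inside and outside $B_{L_n}$. The function $u_n''$ consists of $K$ disjoint rotated copies of one function. If $v_n''\neq0$ and $S(v_n)\ge S(v_n'')$, then
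$$\Phi(u_n)\ge A(w_n')+\Phi(u_n'')\ge a_\lambda+Km_\infty .$$
By Step 2 this fails for large $n$. By (6), therefore, $v_n'\ne0$ and $S(v_n)\ge S(v_n')$. So $u_n'$ is a minimizing sequence in $\mathcal X_K$, and Step 1 applies to it. ∎

## 4. Minimizers solve the problem

Call a minimizer *normalized* if $t(v)=1$. In that case $P(v)=0$ and $J(u)=m_K$.

**Lemma 2.** *Every minimizer has $t(v)>0$, so it can be normalized. A normalized minimizer $u$ is continuous and tends to $0$ at infinity. The set $\Omega=\{u>0\}$ contains $\overline B$. The equation $\Delta u+f(u)=0$ holds in $D=\Omega\setminus\overline B$, and $u$ is smooth up to $\partial B$. Near each point of $\partial\Omega$, the function $u/\sqrt Q$ satisfies the hypothesis of (T3).*

*Proof.* Let $w+v$ be a minimizer. Put $t_*=t(v)$ and $u=w+t_*v$.

*Step 1: a variational inequality.* Let $\xi\in C_c^\infty(\mathbb R^N\setminus\overline B)$ satisfy $\xi\le0$ a.e. on $\{u=0\}$. If $t_*=0$, assume $\xi\le0$ everywhere. We claim that

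$$E'(u)\xi\ge0.\tag{7}$$

We use a deformation argument as in [BWW]. By averaging, we may assume that $\xi$ is invariant under rotation by $2\pi/K$. Suppose (7) fails. Let $T=[t_*/2,2t_*]$ if $t_*>0$, and $T=[0,1]$ otherwise. Put
$$u_t=(w+tv+\varepsilon\xi)_+,\qquad t\in T .$$
Then $\{u_t>0\}\subset\{u>0\}$ up to a null set, and $E(u_t)\le E(w+tv+\varepsilon\xi)$. The functional $E$ is $C^1$, and $E(w+tv)$ has its strict maximum at $t_*$. Hence, for small fixed $\varepsilon>0$,
$$\sup_{t\in T}J(u_t)<m_K .$$

For small $\varepsilon$, the continuous function $t\mapsto P(v_t)$ is negative at the right end of $T$ and nonnegative at the left end. (If $t_*=0$, then $v_0=0$.) Let $s$ be its last zero. For $t>s$ we have $u_t\in\mathcal X_K$ and $t(v_t)<1$. By (5),
$$m_K\le J(u_t)+\tfrac12|P(v_t)| .$$
Letting $t\downarrow s$ gives a contradiction. This proves (7).

In particular, $-\Delta u\le f(u)$ outside $\overline B$. If $t_*=0$, then $1-u$ is nonnegative and superharmonic there, and it vanishes on the set $\{v>0\}$ of positive measure. This forces $u\equiv1$, which is impossible. So $t_*>0$, and we normalize.

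Since $u^{p-1}\in L^{(p+1)/(p-1)}(\mathbb R^N)$ and $\frac{p+1}{p-1}>\frac N2$, the local maximum principle applies. It shows that $u$ is locally bounded outside $\overline B$ and tends to $0$ at infinity.

*Step 2: local minimality of $w$.* For some $r_0>0$ we have

$$A(w)\le A(z)\tag{8}$$

whenever $0\le z\le1$, $z=1$ on $B\cup\{v>0\}$, and $z=w$ outside a ball of radius at most $r_0$. Indeed, a small ball either lies in $B$ or has $K$ disjoint rotated images. Repeat the modification in each image and keep $v$ unchanged.

Apply (8) to $z=\min(w+\zeta,1)$, where $\zeta(y)=(r^2-|y-x|^2)_+/r$. This gives $\int\nabla w\cdot\nabla\zeta\ge-C|B_r|$. If $\bar w(x,r)$ is the mean of $w$ over $B_r(x)$, the left side equals $-2|B_r|\,\partial_r\bar w(x,r)$. So $\bar w(x,r)-Cr$ is nonincreasing in $r$, and $w$ has the lower semicontinuous representative

$$w(x)=\lim_{r\to0}\bar w(x,r)=\sup_{0<r\le r_0}\big(\bar w(x,r)-Cr\big).\tag{9}$$

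Therefore $\Omega=\{w>0\}$ is open and contains $\overline B$.

*Step 3: the equation and continuity.* For $\xi\in C_c^\infty(D)$, (7) applies to $\pm\xi$. Thus $\Delta u+f(u)=0$ in $D$. As $p$ is subcritical, $u$ is smooth in $D$ and up to $\partial B$.

If $x\notin\Omega$, (9) gives $\bar w(x,r)\le Cr$. Near $x$ we have $u\le Cw$ and $\Delta u\ge-C$. The mean value inequality then gives $u\le Cr$ on $B_{r/2}(x)$. So $u$ is continuous.

*Step 4: almost minimality.* Near $\partial\Omega$ we have $u<1$. Let $z$ agree with $u$ on the boundary of a small ball $B_r(x)$ there. Put $\mathcal J_Q(z)=\int_{B_r(x)}(|\nabla z|^2+Q1_{\{z>0\}})$. Applying (8) to $\min(z_+,1)$, and then Poincaré's inequality, gives
$$\mathcal J_Q(u)-\mathcal J_Q(z)\le2\int_{B_r(x)}(z-u)_+\le Cr\,|\{z>0\}\cap B_r(x)|^{1/2}\|\nabla(z-u)\|_2\le Cr\big(\mathcal J_Q(u)+\mathcal J_Q(z)\big).$$
For small $r$ this is the required inequality. ∎

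**Regular points.** Near a regular point, $u$ is $C^{1,\alpha}$ up to $\partial\Omega$. The blow-ups of $u/\sqrt Q$ there have the form (3), so $|\nabla u|^2=Q$ on $\partial\Omega$.

In fact $\partial\Omega$ and $u$ are $C^{2,\alpha}$ there, by the hodograph argument of [KN]. After a rotation, use coordinates $y=(x',u)$ and write $x_N=Z(y)$. Then $Z\in C^{1,\alpha}$ solves
$$\operatorname{div}\mathbf a(\nabla Z)=f(y_N)\ \text{ for }y_N>0,\qquad \mathbf a_N(\nabla Z)=-Q/2\ \text{ for }y_N=0 .$$
Here $\mathbf a$ is the gradient of $(1+|\xi'|^2)/(2\xi_N)$, whose Hessian is positive definite for $\xi_N>0$. Schauder estimates for tangential difference quotients, followed by the equation, give $Z\in C^{2,\alpha}$.

**Lemma 3.** *There is a normalized minimizer with the following properties.*

* *It is even in $\theta$ (axially symmetric if $N\geq3$) and nonincreasing in $\theta\in[0,\pi/K]$.*
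* *The set $\Omega$ is bounded and connected.*
* *Every point of $\partial\Omega$ is regular, except possibly points on the axis when $N\ge3$.*

*Proof.* Take a normalized minimizer, and choose $L>\lambda$ with $v=0$ outside $B_L$. Since $A(\max(w,z_L))\ge A(z_L)$, (4) gives $A(\min(w,z_L))\le A(w)$. So $\min(w,z_L)+v$ is a minimizer with compact support. Apply cap symmetrization and normalize again. By Lemma 2 and (T3), the resulting $u$ is Lipschitz.

If $N=2$, or at a point off the axis, each blow-up depends on two variables only. A nonnegative one-homogeneous function of two variables that is harmonic where positive has the form (3). So such points are regular.

For each component $\Omega'$ of $\Omega$, testing the equation with $v1_{\Omega'}$ gives $P(v1_{\Omega'})=0$. Hence $I(v1_{\Omega'})\ge0$, and $I(v1_{\Omega'})=S(v1_{\Omega'})$ if $v1_{\Omega'}\neq0$. The component containing $B$ therefore contributes at least $a_\lambda$ to $J(u)$.

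Suppose there is another component $\Omega'$. By the maximum principle $u>1$ somewhere in it, so it contributes at least $m_\infty$. If $K\ge2$, (T2) shows that $\Omega'$ is a disc not containing $0$, so its $K$ rotated images are distinct components. In all cases $m_K\ge a_\lambda+Km_\infty$, contradicting Lemma 1. ∎

From now on, $u$ denotes this minimizer.

## 5. Symmetry breaking

Let $U$ be a radial solution of (1) on $[\lambda,R]$. The quantity $\frac12U'^2+F(U)$ is nonincreasing and equals $Q/2$ at $R$. At a critical point we therefore have

$$F(U)\ge Q/2>0,\tag{10}$$

so $U>1$ and $U''<0$ there. Thus either $U'<0$ on $[\lambda,R]$, or $U'$ has exactly one zero $r_*$, which is interior. In the second case we call $U$ a *hump*.

For $h\in H^1(\lambda,R)$ with $h(\lambda)=0$, put
$$q_K(h)=\int_\lambda^R\Big(h'^2+\Big(\frac{K(K+N-2)}{r^2}-f'(U)\Big)h^2\Big)r^{N-1}dr+(N-1)R^{N-2}h(R)^2 .$$
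With the convention $\sup\emptyset=0$, define
$$Q_K=\sup\{U'(R)^2:\ U\text{ is a hump for which }q_K\ge0\}.$$

**Lemma 4.** *If $Q>Q_K$, then $u$ is not radial.*

*Proof.* Suppose $u=U$ is radial. It is a hump, because $v\ne0$. It suffices to show that $q_K(h)\ge0$ for smooth $h$ with $h(\lambda)=0$.

Extend $U$ slightly past $R$ by its ODE, and extend $h$ smoothly. Put $\psi=h(r)\cos K\theta$ and $u_\varepsilon=(U+\varepsilon\psi)_+$, extended by $1$ in $B$ and by $0$ outside. For small $\varepsilon$ we have $u_\varepsilon\in\mathcal X_K$. Its free boundary is $r=R+\varepsilon\psi/\sqrt Q+O(\varepsilon^2)$, which moves with normal speed $\psi/|\nabla u_\varepsilon|$. Hence
$$\frac d{d\varepsilon}J(u_\varepsilon)=\int_{D_\varepsilon}\big(-\Delta u_\varepsilon-f(u_\varepsilon)\big)\psi+\int_{\partial\Omega_\varepsilon}\frac{Q-|\nabla u_\varepsilon|^2}{2|\nabla u_\varepsilon|}\,\psi .$$

Let $\mathcal L=-\Delta-f'(U)$. Then $-\Delta u_\varepsilon-f(u_\varepsilon)=\varepsilon\mathcal L\psi+o(\varepsilon)$ uniformly, and the error is $O(\varepsilon^2)$ where $u_\varepsilon\ge1$. Since $U''(R)=(N-1)\sqrt Q/R$, on $\partial\Omega_\varepsilon$ we have
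$$|\nabla u_\varepsilon|=\sqrt Q-\varepsilon\Big(\psi_r+\frac{N-1}R\psi\Big)+o(\varepsilon).$$
Substituting and integrating by parts gives
$$J(u_\varepsilon)=m_K+\tfrac12\varepsilon^2q_K(h)\int_{S^{N-1}}\cos^2K\theta+o(\varepsilon^2).$$

Next, $|v_\varepsilon-v|\le C|\varepsilon|$, and $\mathcal L\psi$ is orthogonal to the radial function $v$. Therefore
$$P(v_\varepsilon)=\int_{D_\varepsilon}\big(-\Delta u_\varepsilon-f(u_\varepsilon)\big)v_\varepsilon=O(\varepsilon^2).$$
Since $t(v_\varepsilon)\to1$, (5) gives $\Phi(u_\varepsilon)=J(u_\varepsilon)+o(\varepsilon^2)$. Minimality now yields $q_K(h)\ge0$. ∎

**Lemma 5.** *In every dimension, $Q_1=0$. For $N=2$, parts 2 and 4 of Theorem B hold.*

*Proof. The case $K=1$.* As in [WXZ], $U'$ solves the Euler equation of $q_1$ and its natural boundary condition at $R$. For a hump, $h=U'1_{(r_*,R)}$ therefore has $q_1(h)=0$. If $q_1\ge0$, then $h$ minimizes $q_1$ and solves the linear ODE. This is impossible, because $h\ne0$ vanishes on an interval. So $Q_1=0$.

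In the rest of the proof $N=2$, and constants depend only on $p$.

*The upper bound.* For a hump take $h=(U-1)_+$. The equation gives
$$q_K(h)=K^2\int h^2\,\frac{dr}r-\int k(h)h^2\,r\,dr,\qquad k(s)=g'(s)-\frac{g(s)}s>0 .$$
By (10), $H=\max h$ satisfies $H\ge c(1+Q)^{1/(p+1)}$. In particular $H$ is bounded away from zero. Since $k(s)\sim(p-1)s^{p-1}$ at infinity, $k(s)\ge cH^{p-1}$ for $s\ge H/2$.

On its support, $h$ is concave in $\log r$. So $h\ge H/2$ on at least half of the support, measured by $dr/r$. Consequently
$$\int k(h)h^2r\,dr\ge c\lambda^2H^{p-1}\int h^2\,\frac{dr}r .$$
Thus $q_K\ge0$ implies $K^2\ge c\lambda^2(1+Q)^{2/\beta}$, which is the stated bound on $Q_K$.

*Asymptotics.* At the bifurcation point of [WXZ], the radial solution is a hump and the principal eigenvalue of $q_K$ is zero. So $Q_K\ge Q_K^{\rm bif}$ for large $K$.

Conversely, take humps with $q_K\ge0$, $K\to\infty$ and $Q\to\infty$. Energy monotonicity and $F(1)<0$ give $U'(\lambda)^2\ge Q$. Define $\delta\to0$ by $U'(\lambda)^2=V'(0)^2\delta^{-\beta}$. The function $W(t)=\delta^{2/(p-1)}U(\lambda+\delta t)$ solves
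$$W''+\frac{\delta}{\lambda+\delta t}W'-\delta^2W+W_+^p=0,\qquad W(0)=\delta^{2/(p-1)},\quad W'(0)=V'(0).$$
By continuous dependence, $W\to V$ in $C^1$ and $(R-\lambda)/\delta\to1$.

Let $h_*$ be the $L^2$-normalized eigenfunction defining $\kappa_p$, and take $h(r)=h_*\big(\frac{r-\lambda}{R-\lambda}\big)$. Then
$$0\le\frac\delta\lambda\,q_K(h)=(1+o(1))\Big(\frac{K\delta}\lambda\Big)^2-\kappa_p^2+o(1).$$
Hence $Q\le V'(0)^2\delta^{-\beta}\le(1+o(1))Q_K^{\rm bif}$. This proves $Q_K/Q_K^{\rm bif}\to1$.

*Nondegeneracy.* Let $h\ne0$ solve (2). If $K=1$, then $h$ is a multiple of $U'$, which contradicts $U'(\lambda)\ne0$. If $K\ge2$, then
$$\big(r(h'U'-hU'')\big)'=(K^2-1)\,hU'/r,$$
and $h'U'-hU''$ vanishes at $R$. Integrating over a nodal interval of $h$ shows that this interval contains a zero of $U'$. So $U$ is a hump and $h$ has only one nodal interval. Then $h$ is a principal eigenfunction, so $q_K\ge0$ and $Q\le Q_K$. ∎

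### Strict monotonicity and exact symmetry

Assume $Q>Q_K$. For a Killing field $X$, the function $\psi=X\cdot\nabla u$ satisfies

$$\Delta\psi+f'(u)\psi=0\ \text{ in }D,\qquad \partial_\nu\psi=\frac{u_{\nu\nu}}{u_\nu}\,\psi\ \text{ at regular points of }\partial\Omega .\tag{11}$$

The boundary condition holds because $\nabla u\cdot\nabla\psi=\frac12X\cdot\nabla|\nabla u|^2$, and $\nabla|\nabla u|^2$ is normal to $\partial\Omega$.

Let $\varphi=x_2\partial_1u-x_1\partial_2u$, which equals $-u_\theta$ in the $(x_1,x_2)$-plane. It is nonnegative in the open sector $\{0<\theta<\pi/K\}$; for $N\ge3$, read $\{x_2>0\}$. It cannot vanish on an open subset of $D$, since $D$ is connected and $u$ is analytic there and nonradial.

The strong maximum principle, Hopf's lemma and (11) now show that, within this open sector,

$$\varphi>0\text{ on }D\cup\partial\Omega,\qquad \theta\mapsto u_r(\lambda,\theta)\text{ is strictly decreasing}.\tag{12}$$

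Suppose $\partial\Omega$ contains an open piece of a sphere centred at $z$. Every rotation field about $z$ gives a solution of (11) with zero Cauchy data on that piece. By unique continuation, $\nabla u$ is parallel to $x-z$ throughout $D$. If $z=0$, then $u$ is radial. If $z\ne0$, then $\nabla u=0$ on $\partial B$. Both contradict (12), so $u$ is nontrivial.

Let $N=2$. An element of $O(2)$ preserving $\Omega$ preserves $u$, by uniqueness for the Cauchy problem, as in [WXZ]. By (12), $u$ has exactly $K$ maximum points on each circle slightly larger than $\partial B$. So the symmetry group is exactly dihedral of order $2K$. Together with Lemmas 2 and 3, this proves part 1 of Theorem B.

## 6. Proof of Theorem A

Let $K=1$ and $Q>0=Q_1$. It remains to prove regularity on the axis and to identify the topology.

We work in the half-plane $\Pi=\{x_1e_1+\rho e_2:\rho>0\}$. Put $\mathcal D=D\cap\Pi$ and $\psi=\partial_2u=u_\rho$.

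**Lemma 6.** *The closure of each component $\mathcal U$ of $\{\psi\ne0\}\cap\mathcal D$ contains a point of $\partial B$ where $\psi\neq0$.*

*Proof.* We use the quotient method of [BCN]. By (11) and (12), $\sigma=\psi/\varphi$ satisfies
$$\operatorname{div}(\rho^{N-2}\varphi^2\nabla\sigma)=0\ \text{ in }\mathcal D,\qquad \partial_\nu\sigma=0\ \text{ on }\partial\Omega\cap\Pi .$$
Suppose the claim fails. Then $|\psi|\le C(r-\lambda)$ in $\mathcal U$. Also $\psi$ is bounded. For $N=2$ we have $|\psi|\le C\rho$, because $\psi$ is odd in $x_2$ and $u\in C^2(\overline D)$. In every dimension, therefore,
$$\rho^{N-2}\psi^2\le C\min\{\rho,\,r-\lambda\}\quad\text{in }\mathcal U .$$

Let $\chi(s)$ equal $0$ for $s\le\varepsilon^2$, equal $1$ for $s\ge\varepsilon$, and be affine in $\log s$ in between. Put $\eta=\chi(\rho)\chi(r-\lambda)$. Since $\sigma=0$ on $\partial\mathcal U\cap\mathcal D$, we may test the equation with $\eta^2\sigma1_{\mathcal U}$. This gives
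$$\int_{\mathcal U}\rho^{N-2}\eta^2\varphi^2|\nabla\sigma|^2\le4\int_{\mathcal U}\rho^{N-2}\psi^2|\nabla\eta|^2\le C\int_0^\infty s\chi'(s)^2ds=\frac C{|\log\varepsilon|}.$$
So $\psi=c\varphi$ in $\mathcal U$, and hence in $D$ by axial symmetry and analyticity. On $\partial B$ this gives $u_r\sin\theta=0$, contradicting (12). ∎

**Lemma 7.** *No arc in $\{\psi>0\}\cap\mathcal D$ ends at a point $-se_1$ with $s>\lambda$.*

*Proof.* Suppose such an arc exists. By Lemma 6, there is a simple arc $\gamma_+$ in $\{\psi>0\}\cap\mathcal D$ joining $-se_1$ to a point of $\partial B$, at angle $\theta_+$, where $u_r>0$.

At a point of $\overline\Omega\cap\Pi$ where $\rho$ is largest, $\psi=-\sqrt Q$. By Lemma 6, an arc $\gamma_-$ in $\{\psi<0\}\cap\mathcal D$ joins this point to a point of $\partial B$, at angle $\theta_-$, where $u_r<0$. Continue $\gamma_-$ vertically to infinity, outside $\Omega$.

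By (12), $\theta_+<\theta_-<\pi$. So, within $\Pi\setminus B$, the arc $\gamma_+$ separates the point at angle $\theta_-$ from infinity. Hence $\gamma_+$ and $\gamma_-$ meet, which is impossible. ∎

**Regularity on the axis.** Let $N\ge3$ and $x_0=\pm se_1\in\partial\Omega$. We first show that some blow-up $u_0$ at $x_0$ has $u_0(e_2)=0$.

If $x_0=se_1$, this follows from angular monotonicity and the Lipschitz bound:
$$u(x_0+\rho e_2)\le u\big(\sqrt{s^2+\rho^2}\,e_1\big)\le C\rho^2 .$$

Let $x_0=-se_1$, and suppose every blow-up has $u_0(e_2)>0$. Each convergent blow-up sequence then converges in $C^1$ near $e_2$, by interior estimates. Homogeneity gives $\partial_2u_0(e_2)=u_0(e_2)>0$. Since every sequence of scales has a convergent subsequence, $x_0+\rho e_2$ lies in $\{\psi>0\}\cap\mathcal D$ for all small $\rho>0$. This contradicts Lemma 7.

By axial symmetry, this blow-up $u_0$ vanishes on $\{y_1=0\}$. Its restriction to either hemisphere $S^{N-1}\cap\{\pm y_1>0\}$ lies in $H_0^1$. As $u_0$ is one-homogeneous and harmonic where positive, this restriction satisfies
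$$\int|\nabla_{S^{N-1}}u_0|^2=(N-1)\int u_0^2 .$$
The first Dirichlet eigenvalue of a hemisphere is $N-1$, with eigenfunction $|y_1|$. So $u_0$ has the form (3), and $x_0$ is regular.

**Topology.** Suppose $u>0$ and $u_r>0$ at a point $-se_1$ with $s>\lambda$. On the circle $r=s$, for $\theta$ slightly below $\pi$, we then have
$$\psi=u_r\sin\theta+r^{-1}u_\theta\cos\theta>0 .$$
This contradicts Lemma 7. Hence $s\mapsto u(-se_1)$ is nonincreasing, and its zero set is a half-line.

By angular monotonicity, every zero of $u$ in the $(x_1,x_2)$-plane is joined to this half-line by a circular arc of zeros. The section of $\Omega$ by that plane is thus a bounded connected $C^2$ domain with connected complement. Its boundary is one Jordan curve, symmetric about the axis. So $\partial\Omega$ is a topological sphere. ∎

## 7. Proof of part 3 of Theorem B

The case $K=1$ is Theorem A. Let $N=2$ and $K\ge2$, and put
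$$e=(\cos\tfrac\pi K,\sin\tfrac\pi K),\qquad\Gamma=\{te:t\ge\lambda\}.$$
It suffices to show that $\Gamma$ meets $\partial\Omega$ exactly once. Then, as above, every zero of $u$ is joined to infinity through zeros, and $\partial\Omega$ is a Jordan curve.

Introduce the scales
$$M=Q^{1/(p+1)},\qquad \ell=Q^{-1/\beta},\qquad d=Q^{-1/2}.$$
They satisfy $\ell=Md$ and $M^{p-1}\ell^2=1$. Consider any sequence of parameters $(\lambda,Q,K)$ with
$$Q\to\infty,\qquad K\ell/\lambda\to0 .$$
We prove the claim for all sufficiently late terms. This gives the constant $C_p$. Below, $c$ and $C$ depend only on $p$.

*Step 1: $u=o(M)$ within distance $3\ell$ of $\Gamma$.* Testing with $(2-|x|/\ell)_+$ gives
$$m_\infty\le C(1+Q\ell^2)+\max_{t\ge0}(Ct^2-c\ell^2t^{p+1})\le CM^2 .$$
By Lemma 1, $I(v)\le m_K-a_\lambda\le CKM^2$. Since $P(v)=0$,
$$I(v)=\int\big(\tfrac12g(v)v-G(v)\big)\ge c\int(u-2)_+^{p+1}.$$
The function $\zeta(y)=M^{-1}(u(\ell y)-2)_+$ therefore satisfies
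$$\int\zeta^{p+1}\le CK,\qquad-\Delta\zeta\le(\zeta+2/M)^p\ \text{ in }\mathbb R^2 .$$

The $4$-neighbourhood of $\Gamma/\ell$ lies in the cone $|\theta-\pi/K|\le C\ell/\lambda$, and eventually $C\ell/\lambda\le\pi/K$. By angular monotonicity, the mean of $\zeta^{p+1}$ over each circular arc of this cone is at most its mean over the whole circle. So its integral over the cone is at most $CK\ell/\lambda\to0$.

Hence $(\zeta+2/M)^p\to0$ in $L^{(p+1)/p}$, uniformly on unit discs in that neighbourhood. Since $(p+1)/p>1$, the local maximum principle [GT, Theorem 8.17] proves the claim.

*Step 2: an upper barrier.* Fix $\eta\in(0,1/24)$ with $3\eta\le\bar\varepsilon$, and put $M'=M/(1+\eta)$. On $\overline{B_{2\ell}(te)}$ define
$$\Psi_t(x)=M'\Big(1-\frac{\ell}{|x-te|}\Big)_+,\qquad t\ge t_0:=\lambda+\ell+\frac\ell{M'-1}.$$
For $t>t_0$, using Step 1, this function has the following properties.

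* It exceeds $1$ at points of $\overline B$, and it equals $M'/2>u$ on $\partial B_{2\ell}(te)$.
* Where it is positive, $-\Delta\Psi_t=M'\ell/|x-te|^3\ge M^p/16>f(u)$.
* Its slope on $\partial B_\ell(te)$ is $\sqrt Q/(1+\eta)<\sqrt Q$.

For large $t$ the disc misses $\overline\Omega$. Decrease $t$ towards $t_0$, and suppose there is a first contact between $u$ and $\Psi_t$ in $\overline\Omega$. The first property excludes contact on $\overline B$ or on the outer circle. The second excludes contact in $D$. Contact on $\partial\Omega$ would occur on $\partial B_\ell(te)$, and the third property excludes it. Thus $u\le\Psi_t$ for all $t\ge t_0$. In particular,
$$u(te)=0\quad\text{for }t\ge t_0-\ell=\lambda+(1+\eta+o(1))d .$$

*Step 3: a lower barrier.* Let $\omega(\tau)=(1+\eta)\tau+\eta\tau^2$, and define $\tau_0\in(1-2\eta,1)$ by $\omega(\tau_0)=1$. For $\lambda\le s\le\lambda+\tau_0d$, put
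$$\underline\Psi_s(x)=\omega\big((s-|x|)/d\big),\qquad\lambda\le|x|\le s .$$
For $s<\lambda+\tau_0d$, this function is less than $1$ on $\partial B$. Its slope at $|x|=s$ exceeds $\sqrt Q$. Since $d\to0$ and $d/\lambda\to0$,
$$\Delta\underline\Psi_s\ge d^{-2}(2\eta-4d/\lambda)>1>u-u^p .$$
Increase $s$ from $\lambda$. These three facts exclude a first contact with $u$, so $u\ge\underline\Psi_{\lambda+\tau_0d}$. In particular, $u>0$ for $|x|<\lambda+\tau_0d$.

*Step 4: flatness.* Put $z(y)=u((\lambda+d)e+dy)$ for $y\in B_1$. Since $d/\ell\to0$ and $d/\lambda\to0$, the two barriers give
$$(-y\cdot e-3\eta)_+\le z(y)\le(-y\cdot e+3\eta)_+ .$$
Also $|\Delta z|\le Cd^2$ in $\{z>0\}$, and $|\nabla z|=1$ on the free boundary. By (T4), the free boundary in $B_{1/8}$ is a graph in the direction $e$.

By Steps 2 and 3, all points of $\Gamma\cap\partial\Omega$ lie within $3\eta d<d/8$ of $(\lambda+d)e$. So there is exactly one such point. This completes the proof of Theorem B. ∎
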